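\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Par}{\mathit{Par}}
\DeclareMathOperator{\Ad}{Ad}

\title{A short proof of the limit description of the\\ integral depth-$r$ Bernstein center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya and Chen identified the integral depth-$r$ Bernstein center of a split simply connected $p$-adic group with a limit of parahoric Hecke algebras. In this paper we deduce their theorem from one identity in the Hecke algebra, $h_xe_y=e_xh_y$, which holds because a certain function is locally constant on the geodesic from $x$ to $y$ in the building. We then recover their averaging formula for the isomorphism, including its stabilization, from a matching of the facets of the building.
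\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix a non-archimedean local field $k$, a split connected simply connected reductive group $G$ over $k$, and an integer $r\geq0$. The Bernstein center $\ZZ(G)$ is the endomorphism algebra of the identity functor on the category $R(G)$ of smooth complex representations of $G(k)$. By Bernstein and Moy--Prasad \cite{Ber,MP94,MP96}, every $V\in R(G)$ splits functorially as
\begin{equation}\label{split}
V=V_{\leq r}\oplus V_{>r},
\end{equation}
where the irreducible subquotients of the two summands have depth $\leq r$ and depth $>r$ respectively. This splitting defines the depth-$r$ center $\ZZ^r(G)$: it is the direct factor of $\ZZ(G)$ formed by the elements that kill every $V_{>r}$.

Let $\HH=C_c^\infty(G(k))$ be the Hecke algebra for a fixed Haar measure $\mu$. We write convolution as juxtaposition, and put $\delta_K=\mu(K)^{-1}1_K$ for a compact open subgroup $K$. Fix an Iwahori subgroup $I$ and write $\Par$ for the set of parahoric subgroups containing it. For $P\in\Par$, let $P_r^+$ be the Moy--Prasad subgroup of level $r+$. Let $\M^r_P\subset\HH$ consist of the functions that are bi-invariant under $P_r^+$ and invariant under conjugation by $P$. Set
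\[
A^r(G)=\lim_{P\in\Par}\M_P^r=\Big\{\,h=\{h_P\}\in\prod_{P\in\Par}\M^r_P \;\Big|\; h_P=h_Q\,\delta_{P_r^+}\text{ whenever }P\subset Q\,\Big\}.
\]
The stabilizer of a point $x$ of the Bruhat--Tits building $\X$ is $gPg^{-1}$ for a unique $P\in\Par$ and a unique coset $gP$. For $h\in A^r(G)$ we may therefore put
\begin{equation}\label{spread}
e_x=\Ad_g(\delta_{P_r^+}),\qquad h_x=\Ad_g(h_P).
\end{equation}

The purpose of this paper is to give a short proof of the main theorem of Bhattacharya and Chen \cite[Theorem 1.1]{BC24}. We divide it into two statements. The first is the isomorphism.

\begin{theorem}\label{main}
The evaluation map $\Psi^r:\ZZ^r(G)\to A^r(G)$, $z\mapsto\{z(\delta_{P_r^+})\}_{P\in\Par}$, is an algebra isomorphism. Its inverse $[A^r]$ sends $h$ to the element $[A_h]$ that kills $V_{>r}$ and acts on $V_{\leq r}=\sum_{x\in\X}e_xV$ by
\begin{equation}\label{formula}
[A_h]\Big(\sum_i v_i\Big)=\sum_i h_{x_i}v_i\qquad(v_i\in e_{x_i}V).
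\end{equation}
\end{theorem}

Theorem \ref{main} is proved in Section \ref{description}. Any preimage of $h$ has to satisfy \eqref{formula}, so the only issue is whether that formula is well defined. This follows at once from the \emph{exchange identity}
\[
h_xe_y=e_xh_y\qquad(x,y\in\X),
\]
see Proposition \ref{exchange}. The identity comes from a form of the relation $e_xe_pe_y=e_xe_y$ for $p\in[x,y]$. That relation goes back to Schneider--Stuhler \cite{SS} and was made an axiom by Meyer--Solleveld \cite{MS}. The argument with root subgroups by which we check it is the one used in \cite{BKV15,BKV16,BC24}, and the relation is applied along paths in the building in \cite{MS,La}. To our knowledge, the use of the exchange identity to construct central elements is new.

The second statement is the formula that serves as the definition of $[A^r]$ in \cite{BC24}. Let $\Omega$ be the directed set of subsets $Y=\bigcup_{w\in S}IwI/I$ of $G(k)/I$, where $S$ is a finite subset of the affine Weyl group that is closed downwards in the Bruhat order. Write $Y_P$ for the image of $Y$ in $G(k)/P$, $r(G)$ for the rank of $G$, and $r(P)$ for the semisimple rank of the reductive quotient of $P$. Put
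\[
[A_h^Y]=\sum_{P\in\Par}(-1)^{r(G)-r(P)}\sum_{gP\in Y_P}\Ad_g(h_P)\in\HH .
\]

\begin{theorem}\label{main2}
Let $h\in A^r(G)$, $V\in R(G)$ and $v\in V$. Then $[A_h^Y]v=[A_h](v)$ for all sufficiently large $Y\in\Omega$. In particular, for $f\in\HH$ the net $\{[A_h^Y]f\}_{Y\in\Omega}$ is eventually constant, with value $[A_h](f)$.
\end{theorem}

Theorem \ref{main2} is proved in Section \ref{stabilization}. When $h$ is the unit, it is a formula for the depth-$r$ projector of the kind found by Bezrukavnikov--Kazhdan--Varshavsky \cite{BKV15,BKV16}. We borrow from \cite{MS,BKV16}, where convex subcomplexes are treated, the idea of cancelling facets according to their position relative to a vertex. The subcomplexes attached to $\Omega$ need not be convex, and we handle them by a short metric estimate.

In \cite{BC24} the whole proof rests on stabilization. This is obtained by an induction over Bruhat cells, using coset counts, deeper congruence subgroups and a finiteness lemma from \cite{BKV15}. Separate arguments then evaluate the limit, prove that it is central and multiplicative, and identify the projector. Here the isomorphism is constructed with no alternating sums or limits, and one cancellation gives both the stabilization and the value of the limit. We use only the splitting \eqref{split}, which is part of the definition of $\ZZ^r(G)$, and basic facts about buildings and Moy--Prasad subgroups that are recalled below. In particular we use neither the projector formula of \cite{BKV15,BKV16} nor the resolutions of \cite{SS,MS}.

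\subsection{Rational depths}
Bhattacharya and Chen later treated split reductive groups and rational depths \cite{BC25}. There they extend $h$ over the building as in \eqref{spread}, and again construct $[A_h]$ by proving that alternating sums stabilize. The argument of Section \ref{description} also works in that setting, see Remark \ref{rational}.

\subsection{Organization}
Section \ref{description} proves the exchange identity and Theorem \ref{main}, for $r=0$ and $r>0$ together, and deduces the limit description of the whole center. Section \ref{stabilization} constructs the matching of facets and proves Theorem \ref{main2}.

\section{A description of the depth-$r$ Bernstein center}\label{description}

We use the following standard facts \cite{Ti,MP94,MP96}. Facets are taken to be relatively open.
\begin{itemize}
\item[(B1)] The building $\X$ is a locally finite polysimplicial complex. Any two facets lie in a common apartment, and the geodesic $[x,y]$ is the line segment in any apartment containing $x$ and $y$. We write $x\preceq p$ if $x$ lies in the closure of the facet of $p$. This holds for all $p$ close enough to $x$.

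\item[(B2)] Let $C$ be the alcove fixed by $I$. Since $G$ is simply connected, $\overline C$ meets each $G(k)$-orbit exactly once. There is an order-reversing bijection $P\mapsto\sigma_P$ from $\Par$ to the faces of $C$ such that each point of $\sigma_P$ has stabilizer $P$. Moreover $\dim\sigma_P=r(G)-r(P)$.

\item[(B3)] Let $x$ lie in the apartment of a split maximal torus $T$. The Moy--Prasad subgroup $K_x=G_{x,r+}$ of the stabilizer $G_x$ is generated by $T(k)_{r+}$ and the affine root subgroups $U_\psi$ with $\psi(x)>r$. We have $gK_xg^{-1}=K_{gx}$, and $K_x=P_r^+$ for $x\in\sigma_P$. Thus $e_x=\delta_{K_x}$. An irreducible representation $V$ has depth $\leq r$ exactly when $e_xV\neq0$ for some $x$.
\end{itemize}
As $r$ is an integer, $\psi-r$ is an affine root whenever $\psi$ is. Hence
\begin{equation}\label{incl}
K_x\subset K_p\subset G_p\subset G_x\qquad\text{if }x\preceq p .
\end{equation}

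Let $h\in A^r(G)$. By \eqref{spread}, $h_x$ depends only on the facet of $x$, and $h_{gx}=\Ad_g(h_x)$. We also have
\begin{equation}\label{face}
h_p=h_xe_p=e_ph_x\qquad\text{if }x\preceq p .
\end{equation}
Indeed, after moving $p$ into $\overline C$, the first equality is the condition defining $A^r(G)$. The second holds because $h_x$ is invariant under conjugation by $G_x\supset K_p$. In particular $h_x=h_xe_x=e_xh_x$.

\subsection{The exchange identity}

\begin{proposition}\label{exchange}
For $h\in A^r(G)$ and all $x,y\in\X$ we have $h_xe_y=e_xh_y$.
\end{proposition}

The proof needs one lemma, about a small step from $x$ towards $y$.

\begin{lemma}\label{step}
If $p\in[x,y]$ and $x\preceq p$, then $h_pe_y=h_xe_y$ and $e_yh_p=e_yh_x$.
\end{lemma}

\begin{proof}
By \eqref{incl}, $K_x$ is normal in $K_p$, so $K_x(K_p\cap K_y)$ is a subgroup of $K_p$. Choose an apartment containing $x$ and $y$. An affine root with $\psi(p)>r$ satisfies $\psi(x)>r$ or $\psi(y)>r$. So this subgroup contains all the generators of $K_p$ listed in (B3), and equals $K_p$. Therefore
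\[
e_p=e_x\,\delta_{K_p\cap K_y}=\delta_{K_p\cap K_y}\,e_x ,
\]
which gives $e_pe_y=e_xe_y$ and $e_ye_p=e_ye_x$. Multiply the first equality by $h_x$ on the left and the second by $h_x$ on the right, and apply \eqref{face}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exchange}]
Define $\varphi:[x,y]\to\HH$ by $\varphi(p)=e_xh_pe_y$. Fix $p$, and let $q\in[x,y]$ be so close to $p$ that $p\preceq q$. If $q\in[p,y]$, Lemma \ref{step} gives $h_qe_y=h_pe_y$. If $q\in[p,x]$, it gives $e_xh_q=e_xh_p$. In both cases $\varphi(q)=\varphi(p)$. Thus $\varphi$ is locally constant, hence constant, and
\[
h_xe_y=\varphi(x)=\varphi(y)=e_xh_y .\qedhere
\]
\end{proof}

\subsection{A limit description of the depth-$r$ center}
We first record the usual expression of \eqref{split} in terms of the idempotents $e_x$.

\begin{lemma}\label{depth}
For $V\in R(G)$ we have $V_{\leq r}=\sum_{x}e_xV$ and $V_{>r}=\bigcap_x\ker(e_x|_V)$.
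\end{lemma}

\begin{proof}
A nonzero vector $v=e_xv$ generates a representation with an irreducible quotient. The image of $v$ in that quotient is nonzero, so the quotient has depth $\leq r$. Hence every $e_x$ kills $V_{>r}$, and $e_xV\subset V_{\leq r}$. The representations $V_{\leq r}/\sum_xe_xV$ and $V_{\leq r}\cap\bigcap_x\ker(e_x|_V)$ are subquotients of $V_{\leq r}$ killed by every $e_x$. They therefore have no irreducible subquotient, and are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z\in\ZZ^r(G)$. For $v\in V$, the map $\HH\to V$, $f\mapsto fv$, is $G(k)$-equivariant, so $z(fv)=z(f)v$. On $\HH$ itself, $z$ commutes with left and right translations and convolutions. It follows that $z(\delta_{P_r^+})\in\M_P^r$, and that $z(\delta_{Q_r^+})\delta_{P_r^+}=z(\delta_{P_r^+})$ for $P\subset Q$. For an idempotent $e$ we also have $(zz')(e)=z(e\,z'(e))=z(e)z'(e)$. So $\Psi^r$ is a well-defined linear multiplicative map, and it remains to see that it is bijective with the stated inverse.

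If $\Psi^r(z)=h$, then $z(e_x)=h_x$ for all $x$ by conjugation, so $z(v)=h_xv$ for $v\in e_xV$. Thus $z$ is given by \eqref{formula}, and $\Psi^r$ is injective by Lemma \ref{depth}.

Conversely, let $h\in A^r(G)$. We claim that for each $V\in R(G)$ and $v\in V$ there is a unique $v'\in V_{\leq r}$ such that
\begin{equation}\label{char}
e_yv'=h_yv\qquad\text{for all }y\in\X .
\end{equation}
The difference of two solutions lies in $V_{\leq r}\cap V_{>r}=0$ by Lemma \ref{depth}. For existence, write $v=\sum_iv_i+v_>$ with $v_i\in e_{x_i}V$ and $v_>\in V_{>r}$, and put $v'=\sum_ih_{x_i}v_i\in V_{\leq r}$. Since $h_yv_>=h_ye_yv_>=0$, Proposition \ref{exchange} gives
\[
e_yv'=\sum_ie_yh_{x_i}v_i=\sum_ih_ye_{x_i}v_i=h_yv .
\]
This proves the claim.

Define $[A_h](v)=v'$. By uniqueness in \eqref{char}, this map is linear, kills $V_{>r}$ and commutes with morphisms of representations. It commutes with $G(k)$ because
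\[
e_y\,gv'=g\,e_{g^{-1}y}v'=g\,h_{g^{-1}y}v=h_y\,gv .
\]
So $[A_h]\in\ZZ^r(G)$, and \eqref{formula} holds by construction. Taking $V=\HH$ and $v=e_x$ gives $[A_h](e_x)=h_x$, that is, $\Psi^r([A_h])=h$.
\end{proof}

\begin{remark}\label{rational}
Let $G$ be any split connected reductive group, $\X$ its reduced building, and $r\in\mathbb Q_{\geq0}$. Put $e_x=\delta_{K_x}$. The splitting \eqref{split} and the generators of $K_x$ in (B3) are as before, and $K_x\subset K_p\subset G_x$ for $p$ near $x$. Read $x\preceq p$ as ``$p$ is sufficiently close to $x$''. The proofs above then show that $z\mapsto\{z(e_x)\}_{x\in\X}$ identifies $\ZZ^r(G)$ with the algebra of families $\{h_x\}_{x\in\X}$ in $\HH$ such that $h_{gx}=\Ad_g(h_x)$, and $h_p=h_xe_p$ for all $p$ in a neighbourhood of $x$. Compare \cite[Theorem 1.1]{BC25}.
\end{remark}

\subsection{A limit description of the whole center}
As in \cite{BC24}, one can now let $r$ vary.

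\begin{corollary}
The maps $[A^r]$ induce an algebra isomorphism $\lim_rA^r(G)\simeq\ZZ(G)$, where the transition map $A^{r+1}(G)\to A^r(G)$ is $\{h_P\}\mapsto\{h_P\delta_{P_r^+}\}$.
\end{corollary}

\begin{proof}
Let $z'$ be the component in $\ZZ^r(G)$ of an element $z\in\ZZ^{r+1}(G)$. Since $\delta_{P_r^+}\in\HH_{\leq r}$, we have $z'(\delta_{P_r^+})=z(\delta_{P_r^+})=z(\delta_{P_{r+1}^+})\delta_{P_r^+}$. So the maps $\Psi^r$ form an isomorphism of inverse systems. Every smooth vector is fixed by some $I_r^+$, so each $V$ is the increasing union of the $V_{\leq r}$. Hence $\ZZ(G)=\lim_r\ZZ^r(G)$.
\end{proof}

\section{Stabilization of the averaging maps}\label{stabilization}

For a facet $\sigma$, let $h_\sigma$ be the common value of $h_y$ for $y\in\sigma$. To $Y\in\Omega$ attach the finite subcomplex $\Sigma_Y=\bigcup_{gI\in Y}g\overline C$. Any bounded subset of $\X$ lies in $\Sigma_Y$ for all large $Y$. By (B2), the facets of $\Sigma_Y$ are the $g\sigma_P$ with $P\in\Par$ and $gP\in Y_P$, each occurring once. Hence
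\begin{equation}\label{EP}
[A_h^Y]=\sum_{\sigma\subset\Sigma_Y}(-1)^{\dim\sigma}h_\sigma .
\end{equation}
A subcomplex $\Sigma$ is \emph{star-shaped about} a point $o$ if $[o,y]\subset\Sigma$ for all $y\in\Sigma$. The next lemma is our only use of the Bruhat order.

\begin{lemma}\label{star}
For $Y\in\Omega$, the subcomplex $\Sigma_Y$ is star-shaped about every $o\in C$.
\end{lemma}

\begin{proof}
Write $Y=\bigcup_{w\in S}IwI/I$. The set $\Sigma_Y$ is closed and $I$-stable, and $I$ fixes $o$. So it suffices to treat points $y$ in a dense subset of $wC$, for $w\in S$, and we may assume that $[o,y]$ meets no facet of codimension $\geq2$. The segment then follows a gallery from $C$ to $wC$ that crosses no wall twice, and is therefore minimal. Its alcoves have the form $w'C$ with $w'\leq w$, so they lie in $\Sigma_Y$.
\end{proof}

\subsection{A matching of the facets}
For $0\leq t\leq1$, write $(1-t)y+tx$ for the corresponding point of $[y,x]$. Since $\X$ is a CAT(0) space \cite[Chapter 11]{AB},
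\begin{equation}\label{cat}
d\big((1-t)y+tx,\;(1-t)y+to\big)\leq t\,d(x,o)\qquad(x,y,o\in\X).
\end{equation}

The building is the product of the simplicial buildings $\X_i$ of the almost simple factors of $G$, and each facet is a product $\tau=\prod_i\tau_i$ of open simplices. Call a vertex of one of the $\X_i$ a \emph{node}. Each node $u$ has a barycentric coordinate function $b_u:\X\to[0,1]$. The nodes of a facet $\tau$ are those with $b_u>0$ on $\tau$, and the face relation is inclusion of sets of nodes. The functions $b_u$ are affine on closed alcoves, and all alcoves are isometric, so the $b_u$ have a common Lipschitz constant $L$.

Fix a vertex $x=(x_i)$ of $\X$, and put $y_t=(1-t)y+tx$ for $y\in\X$. If $y$ lies in the facet $\sigma$, then for all small $t>0$ the point $y_t$ lies in one facet $\pi(\sigma)$, which has $\sigma$ as a face and does not depend on $y$. Indeed, in an apartment containing $\sigma$ and $x$, an affine root has the same sign at $y_t$ as on $\sigma$, unless it vanishes on $\sigma$, in which case it has the same sign as at $x$. Lemma \ref{step}, applied to $y_t\in[y,x]$, gives
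\begin{equation}\label{proj}
h_\sigma e_x=h_{\pi(\sigma)}e_x .
\end{equation}

\begin{proposition}\label{matching}
The facets of $\X$ other than $\{x\}$ can be divided into pairs $(\sigma,\sigma')$, with $\sigma$ a face of codimension one of $\sigma'$, so that:
\begin{itemize}
\item[(a)] $\pi(\sigma)=\pi(\sigma')$ for each pair;
\item[(b)] for each $o\in\X$ there is a ball $B$ about $x$ such that any subcomplex $\Sigma\supset B$ that is star-shaped about $o$ contains both members or neither member of each pair.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\tau$ be in the image of $\pi$, and choose an apartment containing $\tau$ and $x$. The affine span of $\tau$ contains points $y$ and $y_t$ with $t>0$, so it contains $x$. Let $\lambda_u$ be the affine coordinates of $x$ with respect to the nodes $u$ of $\tau$. They add up to $1$ in each factor. For $y\in\overline\tau$, the coordinates of $y_t$ are $(1-t)b_u(y)+t\lambda_u$, and $y_t\in\tau$ exactly when all of them are positive. So a face $\sigma$ of $\tau$ has $\pi(\sigma)=\tau$ if and only if $\lambda_u>0$ for each node $u$ of $\tau$ that is missing from $\sigma$.

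If $\dim\tau=0$, then $\tau=\{x\}$, and it is its own only preimage. Suppose $\dim\tau>0$. Let $N$ be the set of nodes $u$ of the positive-dimensional factors $\tau_i$ with $\lambda_u>0$. Each such factor has a node in $N$, because its coordinates add up to $1$. It also has a node outside $N$, because the vertex $x_i$ does not lie in the open simplex $\tau_i$. Hence $\pi^{-1}(\tau)$ consists of the faces obtained from $\tau$ by deleting an arbitrary subset of the nonempty set $N$. Choose $u\in N$ with $\lambda_u$ maximal, and pair two of these faces when they differ only by the node $u$.

(b) Put $M=L\,d(x,o)$. Let $(\sigma,\sigma')$ be a pair, with $\tau$ and $u$ as above.

Suppose first that $\lambda_u\leq M$. In each positive-dimensional factor, the coordinates of $x$ are at most $M$ and add up to $1$, so their absolute values are bounded in terms of $M$. In the other factors $\tau_i=\{x_i\}$. Facets have bounded diameter, so $\overline\tau$ lies in a ball $B$ about $x$ whose radius depends only on $M$ and $\X$. With this choice of $B$, both $\sigma$ and $\sigma'$ lie in $\Sigma$.

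Suppose now that $\lambda_u>M$. As $\Sigma$ is a subcomplex, we need only show that $\sigma\subset\Sigma$ implies $\sigma'\subset\Sigma$. Take $y\in\sigma$ and a small $t>0$, and put $q=(1-t)y+to\in\Sigma$. We have $y_t\in\tau$ and $b_u(y_t)=t\lambda_u$, so \eqref{cat} gives
\[
b_u(q)\geq t\lambda_u-L\,d(y_t,q)\geq t(\lambda_u-M)>0 .
\]
Thus $u$ is a node of the facet of $q$. So is every node of $\sigma$, because $y\preceq q$. Hence $\sigma'$ is a face of that facet, and $\sigma'\subset\Sigma$.
\end{proof}

\subsection{The averaging formula}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $o\in C$. Let $x$ be a vertex, and let $B$ be the ball of Proposition \ref{matching}. For large $Y$, the subcomplex $\Sigma_Y$ contains $B$, and it is star-shaped about $o$ by Lemma \ref{star}. So it is the union of $\{x\}$ and a collection of pairs $(\sigma,\sigma')$. Multiply \eqref{EP} on the right by $e_x$. The two terms of each pair cancel by \eqref{proj}, leaving
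\[
[A_h^Y]\,e_x=h_x\qquad\text{for all large }Y .
\]

Now write $v=\sum_iv_i+v_>$ with $v_i\in e_{x_i}V$ and $v_>\in V_{>r}$. By \eqref{incl} we may take the finitely many points $x_i$ to be vertices. Every $h_\sigma$ kills $v_>$, so for all large $Y$,
\[
[A_h^Y]v=\sum_i[A_h^Y]e_{x_i}v_i=\sum_ih_{x_i}v_i=[A_h](v).
\]
The last assertion of the theorem is the case $V=\HH$.
\end{proof}

\end{document}
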